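# The archimedean Rankin–Selberg γ-, L- and ε-factors of $\mathrm U_{2n+1}\times\mathrm{Res}_{E/F}\mathrm{GL}_r$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng and Wang compared the Rankin–Selberg, Langlands–Shahidi and Artin gamma factors of $\mathrm U_{2n+1}\times\mathrm{Res}_{E/F}\mathrm{GL}_r$, with restrictions or assumptions at archimedean places. We prove the archimedean comparison unconditionally, for all $n$, $r$ and $E$. We also show that the local integrals are entire multiples of the Langlands $L$-factor. For $\mathrm U(n+1,n)\times\mathrm{GL}_r(\mathbb C)$, this $L$-factor is the greatest common divisor of the integrals for all generic representations, tempered or not.

## 1. Introduction

### 1.1. Known results

Let $F$ be a local field of characteristic zero and $E$ a quadratic étale $F$-algebra. Let $\pi,\tau$ be irreducible generic representations of $\mathrm U_{2n+1}(F)$ and $\mathrm{GL}_r(E)$. Gamma factors of $\pi\times\tau$ can be defined by the Langlands parameter ($\gamma^{\rm WD}$), by the Langlands–Shahidi method ($\gamma^{\rm LS}$), and by the integrals of Ben-Artzi–Soudry [BAS] and Morimoto–Soudry [MS] ($\gamma^{\rm RS}$).

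Cheng and Wang [CW] proved $\gamma^{\rm LS}=\gamma^{\rm WD}$; the archimedean case is due to Shahidi [Sh2]. Their 2023 preprint identifies $\gamma^{\rm RS}$ with these factors for non-archimedean $F$. For archimedean $F$ it does so only if $E=F\times F$ and $n\ge r-1$, or if $(n,r)=(0,1)$. For $n<r-1$ it leaves even the meromorphic continuation open. The version published in 2025 obtains the comparison over local fields "under a natural assumption on the Archimedean local integrals". Our comparisons of formulas refer to the preprint.

Gamma factors for other classical groups are treated in [So], [K2] and [M]. Chen [Ch] continues closely related Bessel integrals for real unitary groups meromorphically, in order to prove a multiplicity formula.

The archimedean theory of $L$-factors is complete for $\mathrm{GL}_n\times\mathrm{GL}_r$ [J2]. For classical groups there are partial results: [K1] for $p$-adic $\mathrm{SO}_{2l}\times \mathrm{GL}_r$, [C] for $\mathrm{SO}_5\times\mathrm{GL}_2$, and [KO] for discrete series of $\mathrm{SU}(2,1)$.

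### 1.2. The integrals

From now on $F=\mathbb R$ or $\mathbb C$. Thus either $E=\mathbb C$ and $F=\mathbb R$, or $E=F\times F$ (the *split* case). Let $a\mapsto\bar a$ be the nontrivial $F$-automorphism of $E$. Put $|a|=|a\bar a|_F$ and $E^1=\{a:a\bar a=1\}$. Fix a nontrivial unitary additive character $\psi$ of $F$, put $\psi_E=\psi\circ\mathrm{tr}$, and fix $\delta\in E^\times$ with $\bar\delta=-\delta$.

Take a hermitian module with basis $e_i$ $(i\ne0)$, where $\langle e_i,e_{-i}\rangle=1$ and all other products vanish. Matrix entries refer to this basis. Put $e_0=e_{n+1}-e_{-n-1}$ and
$$G=\mathrm U(e_1,\dots,e_n,e_0,e_{-n},\dots,e_{-1}),\qquad H_r=\mathrm U(e_1,\dots,e_r,e_{-r},\dots,e_{-1}).$$
Then $H_1\subset\dots\subset H_n\subset G\subset H_{n+1}\subset\cdots$.

Let $Q_r=\mathrm{GL}_r(E)U_r$ be the stabilizer in $H_r$ of the span of $e_1,\dots,e_r$. Let $V_r\subset\mathrm{GL}_r(E)$ be the upper unitriangular group, and put $N_r=V_rU_r$ and $N_G=G\cap N_{n+1}$. A superscript $-$ denotes an opposite subgroup. The character
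$$\vartheta(u)=\psi_E\Big(\sum_{i\ge1}u_{i,i+1}\Big)$$
of the groups $N_r$ is nondegenerate on $V_r$ and on $N_G$.

For $v\in\pi$ let $W_v$ be its $\vartheta$-Whittaker function. Put $I(\tau,s)=\mathrm{Ind}_{Q_r}^{H_r}(\tau|\det|^{s-1/2})$. For $\xi\in I(\tau,s)$, let $f_\xi(h)$ be the value on $\xi(h)$ of a fixed $\vartheta^{-1}$-Whittaker functional of $\tau$.

If $r\le n$, let $X_r\subset V_n^-$ consist of the matrices whose off-diagonal entries lie in positions $(i,j)$ with $j\le r<i$. If $r>n$, let $X_r\subset U_r^-$ be defined by $x_{-i,j}=0$ for $1\le i,j\le n+1$. The integrals of [CW] are
$$\Psi(v,\xi)=\begin{cases}\displaystyle\int_{N_r\backslash H_r}\int_{X_r}W_v(xh)f_\xi(h)\,dx\,dh,&r\le n,\\[3mm]
\displaystyle\int_{N_G\backslash G}\int_{X_r}W_v(g)f_\xi(xg)\,\psi_E(-x_{-n-2,n+1})\,dx\,dg,&r>n.\end{cases}\tag{1.1}$$

Let $\tau^*$ be the conjugate dual of $\tau$. As in [CW], the standard intertwining operator $A(\tau,s):I(\tau,s)\to I(\tau^*,1-s)$ is normalized to preserve the analytically continued Jacquet integral
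$$\mathcal J(\xi)=\int_{U_r^-}f_\xi(u)\,\psi_E(-\delta u_{-1,1})\,du .$$

Let $\mathrm{BC}(\pi)$ be the standard base change, and put $L(s,\pi\times\tau)=L(s,\mathrm{BC}(\pi)\times\tau)$. In the split case $\mathrm{BC}(\pi)=\pi\boxtimes\tilde\pi$, and local factors over $E$ are products over its two components.

### 1.3. Results

**Theorem A.** *Let $F$ be archimedean. Let $E$, $n\ge0$, $r\ge1$ be arbitrary, and let $\pi,\tau$ be irreducible and generic.*

1. *The integral (1.1) converges absolutely for $\mathrm{Re}\,s\gg0$ and is not identically zero. The quotient $\Psi/L(s,\pi\times\tau)$ extends to an entire family of continuous bilinear forms on $\pi\times I(\tau,s)$.*
2. *We have $\Psi(v,A(\tau,s)\xi)=\Gamma(s)\Psi(v,\xi)$, where*
$$\Gamma(s)=\omega_\pi(-1)^r\,\omega_\tau(-1)^n\,\omega_\tau(\delta)\,|\delta|^{r(s-1/2)}\,\gamma(s,\mathrm{BC}(\pi)\times\tau,\psi_E).$$

*Consequently, with $\lambda_{E/F}(\psi)$ the Langlands constant,*
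$$\gamma^{\rm RS}:=\lambda_{E/F}(\psi)^{(2n+1)r}\omega_\pi(-1)^r\omega_\tau(-1)^n\omega_\tau(\delta)^{-1}|\delta|^{-r(s-1/2)}\Gamma(s)=\gamma^{\rm WD}=\gamma^{\rm LS}.$$

The normalizing factor in the preprint [CW] has $\omega_\tau(\delta)^{-r}$ and $\lambda_{E/F}(\psi)^{2nr}$ in place of $\omega_\tau(\delta)^{-1}$ and $\lambda_{E/F}(\psi)^{(2n+1)r}$. Both changes are necessary. The first is forced by compatibility with twisting $\tau$ by $|\det|^t$. The second is already visible for $(n,r)=(0,1)$.

To recover the $L$-factor one needs *good sections*.

* If $\tau$ is tempered, we follow [PSR]. A good section is $\xi_s+A(\tau^*,1-s)\xi'_{1-s}$, with $\xi,\xi'$ entire sections.
* If $E=\mathbb C$ and $\tau$ is not tempered, then $I(\tau,s)$ is a principal series $I(\mu_s)$. A good section is a finite sum of sections $A_w\xi'_s$. Here $w$ lies in the Weyl group of $H_r$, $\xi'_s$ is an entire section of $I(w^{-1}\mu_s)$, and $A_w$ is the intertwining operator that preserves $\mathcal J$.

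**Theorem B.** *Let $E=\mathbb C$ and let $\pi,\tau$ be arbitrary irreducible generic representations. Alternatively, let $E$ be split, with $\pi$ unitary and $\tau$ tempered. Then $\Psi(v,\xi_s)/L(s,\pi\times\tau)$ is entire for every $v$ and every good section $\xi_s$, and these entire functions have no common zero.*

Thus $L(s,\pi\times\tau)$ is the greatest common divisor of the integrals. With this choice of generator, Theorem A identifies the Rankin–Selberg $\varepsilon$-factor with the Artin $\varepsilon$-factor.

Theorem A(2) removes all archimedean restrictions and assumptions from [CW]. To my knowledge, the control of poles in Theorem A(1) and Theorem B are new for $\mathrm U(n+1,n)\times \mathrm{GL}_r(\mathbb C)$ in general rank. I do not prove Theorem B in the remaining split cases, and I neither use nor reprove the non-archimedean results.

### 1.4. Method

The proof is local. For $r=1$ and principal series near the unitary axis, each character of $\pi$ is removed by one application of Tate's functional equation. Unfolding then gives the functional equation across one wall of a Weyl chamber, for every $r$. Bochner's tube theorem gives the continuation to all parameters.

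Several ideas are borrowed. The unfolding follows Soudry, Kaplan and [CW, §6]. Continuation from rank-one functional equations goes back to Langlands and Jacquet [J1]. The use of families to control poles follows Beuzart-Plessis [BP]. Producing poles from embedded $\mathrm{GL}\times\mathrm{GL}$ integrals is in the spirit of [J2] and [K1].

## 2. Conventions and quoted results

Representations are Casselman–Wallach representations, induction is normalized, and $g\cdot\varphi$ denotes right translation. Haar measures are chosen so that the integration formulas below hold. These choices do not depend on the representations and do not affect $\Gamma(s)$.

For a character $\omega$ of $E^\times$ put $\omega^*(a)=\omega(\bar a)^{-1}$, and let $|\cdot|^{\mathrm{Re}\,\omega}$ be the modulus of $\omega$. In the split case $\mathrm{Re}\,\omega$ is a pair $\nu=(\nu',\nu'')$. We then put $\bar\nu=(\nu'',\nu')$, read inequalities componentwise, and identify a real number $c$ with $(c,c)$. If $E=\mathbb C$, put $\bar\nu=\nu$.

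Families of induced representations are realized in the compact picture. A family of continuous bilinear forms is *holomorphic* if it is so on each fixed pair of vectors. By Banach–Steinhaus it is then locally equicontinuous, so it can be evaluated on holomorphic sections.

We use the following results.

**(Q1)** ([W], [V].) Every irreducible representation is a quotient of a principal series. A representation induced from an irreducible representation $\sigma$ has a Whittaker functional if and only if $\sigma$ does. The functional is then a multiple of the Jacquet integral, which is entire and nonzero in the twisting parameter and compatible with induction in stages. For a generic twist the induced representation is irreducible. An irreducible generic representation equals its standard module.

**(Q2)** ([BP, §§2.5–2.6].) Consider $G$ or $\mathrm{GL}_r(E)$, with upper triangular Borel subgroup $B=TN$ and maximal compact subgroup $K$. Let $\pi_\lambda=\mathrm{Ind}(\sigma\otimes\lambda)$, with $\sigma$ tempered and generic. Call the antidominant Weyl conjugate $\kappa_0$ of $\mathrm{Re}\,\lambda_0$ the *exponent* of the family at $\lambda_0$. Given $\epsilon,M>0$, there is a continuous seminorm $p$ such that, for $\lambda$ near $\lambda_0$,
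$$|W_{v,\lambda}(tk)|\le p(v)\,\delta_B^{1/2}(t)\,t^{\kappa}\prod_{\alpha\text{ simple}}(1+|\alpha(t)|)^{-M}\qquad(t\in T,\ k\in K),\tag{2.1}$$
with $\kappa=\kappa(\lambda)$ within $\epsilon$ of $\kappa_0$. For $\mathrm{GL}_r$, antidominant means increasing.

**(Q3)** ([Sh1], [Sh2], [Sh3].) Intertwining operators normalized to preserve Jacquet integrals are meromorphic. They satisfy the cocycle relation and factor into the normalized operators of rank-one Levi subgroups. Moreover
$$\gamma^{\rm LS}=\gamma^{\rm WD}=\lambda_{E/F}(\psi)^{(2n+1)r}\gamma(s,\mathrm{BC}(\pi)\times\tau,\psi_E).$$
If $\pi,\tau$ are generic constituents of principal series, this factor equals the one computed from the inducing characters.

**(Q4)** ([SZ], [JSZ].) Let $n\ge1$. Let $Y\subset G$ be the unipotent radical of the stabilizer of the flag generated by $e_2,\dots,e_n$, and put $\vartheta_Y(y)=\psi_E(y_{23}+\dots+y_{n,n+1})$. For irreducible representations of $G$ and $H_1$, the continuous bilinear forms that are $H_1$-invariant, and $(Y,\vartheta_Y)$-equivariant in the first variable, form a space of dimension at most one.

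**(Q5)** ([J2, §2].) Let $\Sigma,\tau$ be standard modules of $\mathrm{GL}_n(E)$ and $\mathrm{GL}_r(E)$, possibly reducible. Their Whittaker maps $v\mapsto W_v$ are injective. Put $q=\min(n,r)$. For Whittaker functions $W^\Sigma,W^\tau$ with respect to opposite characters, consider
$$\int_{V_q\backslash \mathrm{GL}_q(E)}W^\Sigma(a)W^\tau(a)|\det a|^{s-|n-r|/2}\,da,\tag{2.2}$$
with an additional Schwartz function of the last row of $a$ when $n=r$. These integrals, divided by $L(s,\Sigma\times\tau)$, are entire and have no common zero.

We also use the following observation.

$(*)$ *A normalized intertwining operator depending meromorphically on one variable is holomorphic wherever the Whittaker map of its target is injective.*

Indeed, at a pole, the leading Laurent coefficient is a nonzero operator whose image has zero Whittaker functions.

Until §6 we absorb $s$ into $\tau$, that is, we take $s=1/2$.

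## 3. Convergence

Let $\|\kappa\|$ be the sum of the absolute values of the coordinates of an exponent of $G$. This norm is Weyl invariant. For $\nu=(\nu_1,\dots,\nu_r)$, put $d(\nu)=\sum_j|\nu_j'-\nu_j''|$ in the split case, and $d(\nu)=0$ otherwise. Consider the open conditions
$$\nu_j>\|\kappa\|+d(\nu)-\tfrac12\quad(1\le j\le r),\qquad \nu_i+\bar\nu_j>0\quad(i\le j,\ j\ge n+2).\tag{C}$$
Let $B_r=T_rN_r$ be the upper triangular Borel subgroup of $H_r$. Define $f^\nu$ on $H_r$, in Iwasawa coordinates, by $f^\nu(utk)=\delta_{B_r}^{1/2}(t)\prod_j|t_j|^{\nu_j}$.

For $1\le i\ne j\le n$, let $\mathsf e_{ij}(y)\in\mathrm{GL}_n(E)$ be the elementary matrix. Define $\mathsf e_{i,n+1}(y)\in N_G$ by
$$e_0\mapsto e_0+2ye_i,\qquad e_{-i}\mapsto e_{-i}+\bar ye_0+y\bar ye_i,$$
fixing the other basis vectors of the space of $G$. It too acts on the span of $e_1,\dots,e_{n+1}$ as an elementary matrix.

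For $r\le i\le n$, let $X^{(i)}\subset X_r$ be the subgroup with no off-diagonal entries below row $i$. If $i>r$, $x\in X^{(i)}$ and $a\in\mathrm{GL}_r(E)$, then conjugating to the left gives
$$W_v\Big(ax\prod_{j\le r}\mathsf e_{j,i+1}(y_j)\Big)=\psi_E\Big(\sum_{j\le r}x_{ij}y_j\Big)W_v(ax).\tag{3.1}$$

**Lemma 1.** *Suppose the $W_v$ satisfy (2.1) for every $M$, and $(\kappa,\nu)$ satisfies* (C). *Then (1.1), with $W_v,f_\xi,\psi_E$ replaced by $|W_v|,f^\nu,1$, converges. It is bounded by a continuous seminorm of $v$, locally uniformly in the parameters.*

*Proof.* **Case $r\le n$.** Write the right side of (2.1) as $p(v)\Theta(t)$. We claim that for every $M'$ there is a seminorm $p'$ with
$$|W_v(tx)|\le p'(v)(1+\|x\|)^{-M'}\Theta(t)\qquad(t\in T_r,\ x\in X^{(i)}).$$
This is clear for $i=r$. For $i>r$, write $x=x'x''$, with $x'\in X^{(i-1)}$ and $x''$ supported in row $i$. Apply the inductive bound to $x''v$. By moderate growth this gives the claim up to a fixed power of $1+\|x''\|$. Differentiating (3.1) shows that any polynomial in the real coordinates of $x''$, multiplied by $W_v(tx)$, equals $W_{Dv}(tx)$ for some $D$ in the enveloping algebra. This removes the loss and proves the claim.

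Now use the Iwasawa decomposition of $H_r$, and move $t$ to the left of $x$. The Jacobian is $|\det t|^{r-n}$, and
$$\delta_B^{1/2}(t)\,\delta_{B_r}^{-1/2}(t)\,|\det t|^{r-n}=|\det t|^{1/2}.$$
We are left with the integral over $T_r$ of $\prod_j|t_j|^{1/2+\nu_j+\kappa_j}$ against a bounded function that decreases rapidly in each component of $t_1/t_2,\dots,t_{r-1}/t_r,t_r$. In these coordinates all exponents are positive, so the integral converges.

**Case $r=n+1$.** Write a diagonal element of $G$ as $t\alpha$, with $t\in T_n$ and $\alpha\in E^1$ central in $G$. Since $\delta_B^{-1/2}(t)\delta_{B_{n+1}}^{1/2}(t)=|\det t|^{1/2}$, the $t$-integral converges as before. If $E=\mathbb C$, then $E^1$ is compact.

In the split case $E^1=F^\times$. The element $\alpha$ acts on the span of $e_{n+1},e_{-n-1}$ by
$$\jmath(\alpha)=\frac12\begin{pmatrix}1+\alpha&1-\alpha\\1-\alpha&1+\alpha\end{pmatrix}.$$
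The Iwasawa decomposition of this matrix gives
$$f^\nu(\alpha)\asymp|\alpha|_F^{\sum_{j\le n}(\nu_j'-\nu_j'')}\min(1,|\alpha|_F)^{1/2+\nu'_{n+1}}\min(1,|\alpha|_F^{-1})^{1/2+\nu''_{n+1}}.$$
By (C), this is integrable against $\max(|\alpha|_F,|\alpha|_F^{-1})^{\|\kappa\|}$.

**Case $r>n+1$.** The integral $\int_{X_r}f^\nu(xh)\,dx$ is the standard intertwining integral from $B_r$ to the Borel subgroup of the flag generated by $e_{-r},\dots,e_{-n-2},e_1,\dots,e_{n+1}$. Its convergence conditions are the second set of inequalities in (C). That Borel subgroup meets $H_{n+1}$ in $B_{n+1}$. Hence the restriction of the integral to $H_{n+1}$ is bounded by a multiple of $f^{(\nu_1,\dots,\nu_{n+1})}$, and the previous case applies. ∎

Applying (Q2) to $\mathrm{GL}_r(E)$ gives $|f_\xi|\ll f^\nu$, with $\nu$ arbitrarily close to the exponent of $\tau$. So, for families as in (Q2), **$\Psi$ converges absolutely and is holomorphic wherever the two exponents satisfy (C).**

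This region is stable under twisting $\tau$ by $|\det|^t$ with $t>0$, and every compact set is moved into it by a large enough twist. In particular it is connected in each family.

## 4. The case $r=1$

For a character $\omega$ of $E^\times$ put
$$\zeta(\Phi,\omega)=\int_{E^\times}\Phi(a)\omega(a)|a|^{1/2}d^\times a,\qquad\gamma(\omega)=\gamma(\tfrac12,\omega,\psi_E).$$
Let $\widehat\Phi(a)=\int\Phi(b)\psi_E(ab)\,db$, with self-dual measure. Tate's theory gives
$$\zeta(\widehat\Phi,\omega^{-1})=\gamma(\omega)\zeta(\Phi,\omega),\qquad\gamma(\omega)\gamma(\omega^{-1})=\omega(-1),\qquad\gamma(\omega^*)=\gamma(\omega^{-1}).\tag{4.1}$$

If $-\frac12<\mathrm{Re}\,\omega<\frac12$, the first identity holds for every $\Phi\in L^1(E)$ for which both zeta integrals converge absolutely. To see this, take a Schwartz function $\Phi_1$ and integrate
$$\int\widehat\Phi(ab)\Phi_1(b)\,db=\int\Phi(y)\widehat\Phi_1(ay)\,dy$$
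against $\omega^{-1}(a)|a|^{1/2}d^\times a$. Fubini's theorem gives $\zeta(\widehat\Phi,\omega^{-1})\zeta(\Phi_1,\omega)=\zeta(\Phi,\omega)\zeta(\widehat\Phi_1,\omega^{-1})$.

Let $\chi=(\chi_1,\dots,\chi_n;\eta)$ be a character of the diagonal torus $(E^\times)^n\times E^1$ of $G$. Put $\chi_0(a)=\eta(a/\bar a)$ and $I(\chi)=\mathrm{Ind}_{B^-}^G\chi$. The Jacquet integral
$$W_\varphi(g)=\int_{N_G}\varphi(ug)\vartheta^{-1}(u)\,du$$
converges absolutely if
$$\mathrm{Re}\,\chi_1<\dots<\mathrm{Re}\,\chi_n<\mathrm{Re}\,\chi_0.\tag{4.2}$$
Let $\mathrm{BC}(\chi)$ be the multiset $\{\chi_0,\chi_1,\chi_1^*,\dots,\chi_n,\chi_n^*\}$. For a character $\mu$ of $E^\times$ put
$$\Gamma(\chi,\mu)=\chi(-1_G)\,\mu(-1)^n\mu(\delta)\prod_{\omega\in\mathrm{BC}(\chi)}\gamma(\omega\mu).$$
Write $I(\mu)=\mathrm{Ind}_{Q_1}^{H_1}\mu$, write $A:I(\mu)\to I(\mu^*)$ for the normalized operator, and write $Z_1(\varphi,f)$ for (1.1) on $I(\chi)\times I(\mu)$.

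The next lemma is essentially the computation in [CW, §7].

**Lemma 2.** *The operator $A$ is holomorphic for $\mathrm{Re}\,\mu+\overline{\mathrm{Re}\,\mu}<1$. If $n=0$ and the real parts of $\eta,\mu$ are small, then $Z_1\neq0$ and $Z_1(\eta,Af)=\Gamma(\chi,\mu)Z_1(\eta,f)$.*

*Proof.* Put $t(a)=\mathrm{diag}(a,\bar a^{-1})$. Every element of $H_1$ is $t(a)h$ with $\det h=1$. The bottom row $(c,d)$ of $h$ lies in $\delta F\times F$, which we identify with $E$ by $(c,d)\mapsto d-c$. For $\Phi\in\mathcal S(E)$ define
$$f_{\Phi,\mu}(t(a)h)=\mu(a)|a|^{1/2}\int_{F^\times}\Phi(x(d-c))\mu(x)|x|_F\,d^\times x.$$
This is a holomorphic section of $I(\mu)$ for $\mathrm{Re}\,\mu+\overline{\mathrm{Re}\,\mu}>-1$. Every holomorphic section arises in this way from a holomorphically varying $\Phi$. Indeed, regard the section as a homogeneous function on $E\smallsetminus\{0\}$, and multiply it by a smooth compactly supported function with integral $1$ on each $F^\times$-orbit.

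Put
$$\Phi^\sharp(a)=|\delta|^{1/2}\widehat\Phi(\delta\bar a),\qquad\widetilde\Phi(x,z)=\int_F\Phi(x+\delta y)\psi(2\delta^2yz)\,dy.$$
The map $\Phi\mapsto\Phi^\sharp$ is a symplectic Fourier transform, so it commutes with the determinant-one subgroup of $H_1$. Fourier inversion gives $\widetilde{\Phi^\sharp}(x,z)=\widetilde\Phi(z,x)$. Substitution in the definition of $\mathcal J$, followed by analytic continuation, gives
$$\mathcal J(t(a)\cdot f_{\Phi,\mu})=\mu(a)|a|^{-1/2}\int_{F^\times}\mu(x)\,\widetilde\Phi\big(x,(xa\bar a)^{-1}\big)\,d^\times x.$$
The substitution $x\mapsto(xa\bar a)^{-1}$ shows that the right side is unchanged by $(\Phi,\mu)\mapsto(\Phi^\sharp,\mu^*)$. So $f_{\Phi,\mu}$ and $f_{\Phi^\sharp,\mu^*}$ have the same Whittaker function. By generic irreducibility, $Af_{\Phi,\mu}=f_{\Phi^\sharp,\mu^*}$. This proves the first assertion.

Now let $n=0$. The matrix $t(a)^{-1}\jmath(a/\bar a)$ has determinant one and $d-c=a$. Hence $Z_1(\eta,f_{\Phi,\mu})=\zeta(\Phi,\chi_0\mu)$. Substituting $b=\delta\bar a$ gives
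$$Z_1(\eta,Af_{\Phi,\mu})=\zeta(\Phi^\sharp,\chi_0\mu^*)=(\chi_0\mu)(\delta)\,\zeta(\widehat\Phi,(\chi_0\mu)^{-1}).$$
Apply (4.1) and $\chi_0(\delta)=\eta(-1)$. ∎

**Proposition 3.** *For every $n$, if $\mathrm{Re}\,\chi$ and $\mathrm{Re}\,\mu$ are sufficiently small, then*
$$Z_1(\varphi,Af)=\Gamma(\chi,\mu)Z_1(\varphi,f).$$

*Proof.* Both sides are holomorphic by Lemmas 1 and 2, so we may assume (4.2). We prove by induction on $n$ both the identity and that $Z_1\ne0$ under (4.2). Lemma 2 is the case $n=0$.

Let $n\ge1$. Put $\chi'=(\chi_2,\dots,\chi_n;\eta)$, and let $Z_1'$ be the integral attached to $\chi'$.

**Step 1: one application of Tate's equation.** Put $N^\circ=\{u\in N_G:u_{12}=0\}$ and
$$\mathcal F_g(y)=\int_{N^\circ}\varphi(u\,\mathsf e_{12}(y)g)\vartheta^{-1}(u)\,du.$$
By (4.2), $\mathcal F_g\in L^1(E)$. Conjugation by $t(a)\in H_1$ preserves $\vartheta|_{N^\circ}$ and has Jacobian $|a|^{2n-1}$ on $N^\circ$. Also $\delta_B^{1/2}(t(a))=|a|^n$. Therefore
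$$\mathcal F_{t(a)g}(y)=\chi_1(a)|a|^{n-1}\mathcal F_g(y/a),\qquad W_\varphi(t(a)g)=\chi_1(a)|a|^n\widehat{\mathcal F_g}(-a).$$
Define
$$Z^\flat(\varphi,f)=\int_{U_1\backslash H_1}\int_{X_1}\mathcal F_{xh}(1)f(h)\,dx\,dh.$$
Write $h=t(a)k$ in $Z_1$ and in $Z^\flat$, and move $t(a)$ to the left of $x$. In both integrals $a$ acquires the weight $\mu(a)|a|^{1/2-n}$. With $\omega=\chi_1\mu$, we obtain
$$Z_1=\omega(-1)\iint f(k)\,\zeta(\widehat{\mathcal F_{xk}},\omega)\,dx\,dk,\qquad Z^\flat=\iint f(k)\,\zeta(\mathcal F_{xk},\omega^{-1})\,dx\,dk.$$
By the $L^1$ form of (4.1),
$$Z_1(\varphi,f)=\gamma(\chi_1\mu)^{-1}Z^\flat(\varphi,f)\tag{4.3}$$
whenever the double integral defining $Z^\flat$ converges absolutely.

**Step 2: evaluation of $Z^\flat$ when $n=1$.** Here $N^\circ=U_1$ is central in $N_G$, so $Z^\flat=\int_{H_1}\varphi(\mathsf e_{12}(1)h)f(h)\,dh$.

The group $B^-$ is the stabilizer of the line of $e_{-1}$, and $\mathsf e_{12}(1)^{-1}e_{-1}=e_1+e_{-1}-e_0$. Thus the stabilizer in $H_1$ of the coset $B^-\mathsf e_{12}(1)$ is the subgroup fixing $e_1+e_{-1}$, which is $\jmath(E^1)$. The orbit of this coset is open, by dimension. The element $\mathsf e_{12}(1)\jmath(\alpha)\mathsf e_{12}(1)^{-1}$ of $B^-$ fixes $e_{-1}$ and has determinant $\alpha$, so it acts on $\varphi$ from the left by $\eta(\alpha)$. Hence
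$$Z^\flat(\varphi,f)=\int_{\jmath(E^1)\backslash H_1}\varphi(\mathsf e_{12}(1)h)\,Z_1'(\eta,h\cdot f)\,dh.\tag{4.4}$$
Call $\varphi$ *special* if its support modulo $B^-$ is a compact subset of this orbit. For special $\varphi$, Lemma 1 shows that $Z^\flat$ converges absolutely.

**Step 3: evaluation of $Z^\flat$ when $n\ge2$.** Let $\varpi=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\in\mathrm{GL}_2(E)\subset G$. Then $\mathsf e_{12}(1)=\mathsf e_{21}(1)\,\varpi\,\mathsf e_{21}(1)$.

Absorb the right factor $\mathsf e_{21}(1)$ into $X_1$. The left factor normalizes $N^\circ$, and $\varphi$ is left invariant under it. Moving it to the left replaces $\vartheta(u)$ by $\vartheta(u)\psi_E(u_{13})$. Thus
$$Z^\flat=\int_{U_1\backslash H_1}\int_{X_1}\int_{N^\circ}\varphi(u\varpi xh)\,\vartheta^{-1}(u)\psi_E(-u_{13})f(h)\,du\,dx\,dh.$$

Let $G'\subset G$ be the subgroup fixing $e_{\pm1}$, and let $R$ be the unipotent radical of the stabilizer of the line of $e_1$. Primes denote objects attached to $G'$. Conjugation by $\varpi$ takes $H_1$ to $H_1'=\mathrm U(e_2,e_{-2})$, preserving matrices. It takes $X_1$ to $\mathsf e_{12}(E)X_1'$. Moreover $N^\circ\mathsf e_{12}(E)=N_{G'}R$. Finally, $X_1'$ and $H_1'$ normalize $R$ and preserve its measure and its character $\psi_E(u_{13})$. Integrating first over $N_{G'}$, we get
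$$Z^\flat=\int_{U_1'\backslash H_1'}\int_{X_1'}\int_RW_{(u\varpi\cdot\varphi)|_{G'}}(xh)\,\psi_E(-u_{13})f(h)\,du\,dx\,dh.$$

Call $\varphi$ *special* if $(u\varpi\cdot\varphi)|_{G'}=\beta(u)\varphi'$ for all $u\in R$, with $\beta\in C_c^\infty(R)$ and $\varphi'\in I(\chi')$. Every pair $(\beta,\varphi')$ occurs, by taking a section supported in a translate of the open cell.

For special $\varphi$, the last triple integral converges absolutely by Lemma 1. The same changes of variables show that the integral of its absolute value dominates $\iint|\mathcal F_{xh}(1)f(h)|\,dx\,dh$. This justifies the computation, and gives
$$Z^\flat(\varphi,f)=\Big(\int_R\beta(u)\psi_E(-u_{13})\,du\Big)Z_1'(\varphi',f).\tag{4.5}$$

**Step 4: conclusion.** By (4.3)–(4.5) and induction, $Z_1(\varphi,f)\ne0$ for some special $\varphi$ and some $f$. Applying these formulas to $\mu$ and to $\mu^*$ gives, for all special $\varphi$,
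$$Z_1(\varphi,Af)=\frac{\gamma(\chi_1\mu)}{\gamma(\chi_1\mu^*)}\,\Gamma(\chi',\mu)\,Z_1(\varphi,f).$$
By (4.1), $\gamma(\chi_1\mu^*)^{-1}=(\chi_1\mu)(-1)\gamma(\chi_1^*\mu)$. So the factor is $\Gamma(\chi,\mu)$.

The $X_1$-integral in (1.1) is the integral over $(Y\cap N_G)\backslash Y$ against $\vartheta_Y^{-1}$. Hence both $Z_1(\varphi,f)$ and $Z_1(\varphi,Af)$ are forms of the kind in (Q4). If $I(\chi)$ and $I(\mu)$ are irreducible, the two forms are proportional, and we have just found the constant. The general case follows by continuity in $(\chi,\mu)$. ∎

## 5. Principal series for arbitrary $r$

Now let $\mu=(\mu_1,\dots,\mu_r)$. Let $\tau_\mu$ be induced from the character $\mu$ of the *lower* triangular Borel subgroup of $\mathrm{GL}_r(E)$. Then $I(\mu):=I(\tau_\mu,\frac12)$ is induced from the Borel subgroup of the flag generated by $e_r,\dots,e_1$. We regard its elements as scalar functions, so that
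$$f_\xi(h)=\int_{V_r}\xi(zh)\vartheta(z)\,dz.\tag{5.1}$$
Write $Z_r(\varphi,\xi)$ for (1.1) on $I(\chi)\times I(\mu)$.

The group $\mathfrak W$ of signed permutations acts on $\mu$, a sign change replacing $\mu_j$ by $\mu_j^*$. It is generated by the sign change $w_0$ of $\mu_1$ and the transpositions $w_i=(i,i+1)$. Let $A_w:I(\mu)\to I(w\mu)$ be the intertwining operator preserving $\mathcal J$. By (Q1) and (Q3),
$$f_{A_{w_i}\xi}=f_\xi\quad(i\ge1),\qquad(A_{w_0}\xi)|_{H_1}=A(\xi|_{H_1}).\tag{5.2}$$

**Lemma 4.** *Fix real numbers $0<\nu_2<\dots<\nu_r$. If $\mathrm{Re}\,\chi$ is near $0$ and $\mathrm{Re}\,\mu$ is near $(0,\nu_2,\dots,\nu_r)$, then*
$$Z_r(\varphi,A_{w_0}\xi)=\Gamma(\chi,\mu_1)Z_r(\varphi,\xi).$$

*Proof.* Both $\mathrm{Re}\,\mu$ and $\mathrm{Re}\,w_0\mu$ are strictly increasing and satisfy (C). So $\int_{V_r}|\xi(zh)|\,dz$ is a convergent intertwining integral, bounded by a multiple of $f^{\mathrm{Re}\,\mu}(h)$. By Lemma 1, we may insert (5.1) in (1.1) and use Fubini's theorem freely, for both $\xi$ and $A_{w_0}\xi$.

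**Case $r\le n$.** Inserting (5.1) gives
$$Z_r=\int_{U_r\backslash H_r}\int_{X_r}W_\varphi(xh)\xi(h)\,dx\,dh.$$
Let $S$ be the semidirect product of $H_1$ with the unipotent radical of the stabilizer in $H_r$ of the flag generated by $e_r,\dots,e_2$. It is unimodular and contains $U_rV_r^-$, and $U_rV_r^-\backslash S=U_1\backslash H_1$.

The function $\xi$ is left invariant under $V_r^-$. Also $X_rV_r^-=X_1D$, where $D\subset V_n^-$ consists of the matrices with off-diagonal entries only in columns $2,\dots,r$. The group $D$ commutes with $H_1$. Therefore
$$Z_r(\varphi,\xi)=\int_{S\backslash H_r}\int_DZ_1\big(yh\cdot\varphi,(h\cdot\xi)|_{H_1}\big)\,dy\,dh.\tag{5.3}$$

**Case $r=n+1\ge2$.** The projection $N_G\to V_{n+1}$ is surjective, has kernel $U_n$, and preserves $\vartheta$. Thus $Z_{n+1}=\int_{U_n\backslash G}W_\varphi(g)\xi(g)\,dg$, and
$$Z_{n+1}(\varphi,\xi)=\int_{H_n\backslash G}Z_n\big(g\cdot\varphi,(g\cdot\xi)|_{H_n}\big)\,dg.\tag{5.4}$$

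**Case $r\ge n+2$.** Let $Y_r$ be the unipotent radical of the stabilizer in $H_r$ of the flag generated by $e_{-r},\dots,e_{-n-2}$. The group $G$ normalizes $Y_r$ and preserves its measure and its character
$$\vartheta_r(y)=\psi_E\Big(\sum_{j=n+3}^ry_{-j,-j+1}+y_{-n-2,n+1}+y_{-n-2,-n-1}\Big).$$
We have $V_r=V_{n+1}(Y_r\cap V_r)$ and $Y_r=(Y_r\cap V_r)X_r$. The character $\vartheta_r^{-1}$ restricts to $\vartheta$ on $Y_r\cap V_r$, and to the character in (1.1) on $X_r$. Hence
$$Z_r(\varphi,\xi)=\int_{Y_r}Z_{n+1}\big(\varphi,(y\cdot\xi)|_{H_{n+1}}\big)\vartheta_r^{-1}(y)\,dy.\tag{5.5}$$

Together, (5.3)–(5.5) express $Z_r(\varphi,\xi)$ as an integral of values $Z_1(g\cdot\varphi,(h\cdot\xi)|_{H_1})$, by a formula that does not involve $\mu$. The operator $A_{w_0}$ commutes with right translation. The lemma follows from (5.2) and Proposition 3. ∎

Put
$$\mathcal L(\chi,\mu)=\prod_{j=1}^r\prod_{\omega\in\mathrm{BC}(\chi)}L(\tfrac12,\omega\mu_j),\qquad\Gamma_w(\chi,\mu)=\prod_{j\,:\,w\text{ changes the sign of }\mu_j}\Gamma(\chi,\mu_j).$$
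By (4.1), $\Gamma(\chi,\mu_j)\Gamma(\chi,\mu_j^*)=1$, so $\Gamma_w$ is a cocycle. Therefore
$$\varepsilon_w(\chi,\mu)=\Gamma_w(\chi,\mu)\,\mathcal L(\chi,\mu)/\mathcal L(\chi,w\mu)$$
is also a cocycle. It is a product of character values and Tate $\varepsilon$-factors, so it is entire and nowhere zero.

**Proposition 5.** *The quotient $Z_r/\mathcal L$ extends to an entire family of continuous bilinear forms in $(\chi,\mu)$. For all $w\in\mathfrak W$,*
$$Z_r(\varphi,A_w\xi)=\Gamma_w(\chi,\mu)Z_r(\varphi,\xi).\tag{5.6}$$

*Proof.* Each connected component of the space of parameters $(\chi,\mu)$ is a complex affine space. We work in the real vector space of pairs $(\kappa,\nu)=(\mathrm{Re}\,\chi,\mathrm{Re}\,\mu)$. Define the convex open cone
$$\Omega^+=\{(\kappa,\nu):\ \|\kappa\|+d(\nu)<\nu_1<\dots<\nu_r\}.$$
Its $\mathfrak W$-translates are disjoint.

For $0\le i<r$, choose a point $p_i=(0,\nu)$ with real numbers $0\le\nu_1\le\dots\le\nu_r$, such that the stabilizer of $p_i$ is exactly $\{1,w_i\}$. It lies in the closure of $\Omega^+$. Let $\Omega_i$ be a small ball around $p_i$ for a $\mathfrak W$-invariant Euclidean norm. Put
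$$\Omega^\circ=\Omega^+\cup\bigcup_i\Omega_i,\qquad\Omega=\bigcup_{w}w\Omega^\circ.$$
For small radii the following four statements hold.

(a) $Z_r$ is holomorphic over $\Omega^\circ$, by §3.

(b) Equation (5.6) holds for $w=w_i$ over $\Omega_i$. This is Lemma 4 for $i=0$, and (5.2) for $i\ge1$.

(c) If $p$ and $wp$ lie in $\Omega^\circ$ and $w\ne1$, then $w=w_i$ and $p\in\Omega_i$ for some $i$. Indeed, distinct translates of the balls are disjoint, and the only translates of $\Omega^+$ meeting $\Omega_i$ are $\Omega^+$ and $w_i\Omega^+$.

(d) $A_w$ is holomorphic over $w^{-1}\Omega^\circ$. Its rank-one factors are evaluated at $\mu\circ\alpha^\vee$, for the positive roots $\alpha$ with $w\alpha<0$. The real exponents of these characters are negative over $w^{-1}\Omega^+$, and less than $1$ over $w^{-1}\Omega_i$. So Lemma 2 applies; its split case covers the factors of type $\mathrm{GL}_2$.

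Over $w^{-1}\Omega^\circ$ define
$$\Xi_{\chi,\mu}(\varphi,\xi)=\frac{Z_r(\varphi,A_w\xi)}{\varepsilon_w(\chi,\mu)\,\mathcal L(\chi,w\mu)}.$$
This is holomorphic by (a) and (d). The definitions agree on overlaps by (b), (c) and the cocycle relations. So $\Xi$ is holomorphic on the tube over $\Omega$.

The set $\Omega$ is connected, because $\Omega^\circ$ is connected, $\Omega^\circ\cap w_i\Omega^\circ\ne\emptyset$, and the $w_i$ generate $\mathfrak W$. Its convex hull is the whole space. To see this, put $\rho=(1,2,\dots,r)$. Given $(\kappa,\nu)$, for large $T$ we have $(\kappa,\nu+T\rho)\in\Omega^+$, while $(\kappa,\nu-T\rho)$ lies in the image of $\Omega^+$ under the change of all signs.

By Bochner's theorem [H, Theorem 2.5.10], a holomorphic function on a connected tube extends to the convex hull of the tube. Thus each function $\Xi(\varphi,\xi)$ is entire on every component.

Restriction from entire functions to holomorphic functions on the tube is a continuous bijection of Fréchet spaces, hence a homeomorphism. So the extended forms are separately continuous, and therefore continuous. Finally, (5.6) holds over $w^{-1}\Omega^\circ$ by construction, and everywhere by continuation. ∎

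The region of convergence found in §3 is connected, so this continuation agrees with the integral throughout that region.

## 6. Proof of Theorem A

Convergence was proved in §3. That $\Psi$ is not identically zero is known [BAS], [MS], and is proved again after Lemma 6.

### 6.1. Continuation and functional equation

By (Q1), $\pi$ and $\tau$ are quotients of some $I(\chi)$ and $\tau_\mu$, and their Whittaker functionals pull back to nonzero multiples of the Jacquet integrals. Put $\mu_s=(\mu_j|\cdot|^{s-1/2})_j$. The surjection $I(\mu_s)\to I(\tau,s)$ is independent of $s$ in the compact picture.

By Proposition 5, $Z_r$ is meromorphic on the line $s\mapsto(\chi,\mu_s)$. For $\mathrm{Re}\,s\gg0$ it is the pullback of $\Psi$. Hence it vanishes on the kernels of the two surjections for all $s$. It therefore descends to a meromorphic family of continuous forms extending $\Psi$.

Let $w_Q\mu=(\mu_r^*,\dots,\mu_1^*)$. The positive roots made negative by $w_Q$ are exactly those of $U_r$. So $A_{w_Q}$ is meromorphic on our line, and is a scalar multiple of the intertwining integral over $U_r$. It preserves $\mathcal J$, and hence descends to $A(\tau,s)$. By (5.6),
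$$\Gamma(s)=\prod_j\Gamma(\chi,\mu_j|\cdot|^{s-1/2})=\omega_\pi(-1)^r\omega_\tau(-1)^n\omega_\tau(\delta)|\delta|^{r(s-1/2)}\prod_{j}\prod_{\omega\in\mathrm{BC}(\chi)}\gamma(s,\omega\mu_j,\psi_E).$$
By (Q3), the last double product is $\gamma(s,\mathrm{BC}(\pi)\times\tau,\psi_E)$. This proves part (2) and the equality of the three gamma factors.

### 6.2. Poles

The factor $\mathcal L(\chi,\mu_s)$ need not equal $L(s,\pi\times\tau)$, so part (1) requires a further argument.

Write $\pi=\mathrm{Ind}(\sigma\otimes\lambda_0)$, with $\sigma$ tempered and generic, and let $\lambda_0$ vary as $\lambda$. Write $\tau$ as induced from essentially square-integrable *blocks*. These are characters if $E=\mathbb C$. In the split case each block belongs to one of the two factors $\mathrm{GL}_r(F)$. Let each block $b$ vary as a fixed unitary representation twisted by $|\det|^{\lambda'_b}$.

We obtain a family $(\pi_\lambda,\tau_{\lambda'})$ containing all pairs $(\pi,\tau|\det|^{s-1/2})$. Write $\sigma$ and the unitary blocks as quotients of principal series. As in §6.1, $\Psi$ at $s=1/2$ is then a meromorphic family in $(\lambda,\lambda')$. We claim that
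$$\Xi^\natural=\Psi/L(\tfrac12,\pi_\lambda\times\tau_{\lambda'})$$
is entire. Here the $L$-factor is that of the Langlands parameters of the inducing data.

Reciprocals of $L$-factors are entire. So, by Proposition 5, the poles of $\Xi^\natural$ lie on a locally finite union of hyperplanes
$$l(\lambda)+\lambda'_b=c,$$
where $l$ is a linear form with real coefficients. The polar set of each function $\Xi^\natural(v,\xi)$ is a union of whole hyperplanes. It therefore suffices to find, on each hyperplane, one point near which $\Xi^\natural$ is holomorphic. We always take $\mathrm{Re}\,\lambda=0$.

**Suppose $\mathrm{Re}\,c\ge0$.** If $E=\mathbb C$, give the block $b$ real part $\mathrm{Re}\,c$, and all other blocks real part $\mathrm{Re}\,c+1$. In the split case, give all blocks in the same factor as $b$ real part $\mathrm{Re}\,c$, and all blocks in the other factor real part $\mathrm{Re}\,c+1/(4r)$. In both cases the exponents satisfy (C). So $\Psi$, and hence $\Xi^\natural$, is holomorphic near this point.

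**Suppose $\mathrm{Re}\,c<0$.** Give every block real part $\mathrm{Re}\,c$. Part (2) holds at generic points of the family, hence identically. Since $L(s,\tilde\pi\times\tilde\tau)=L(s,\pi\times\tau^*)$, it takes the form
$$\Xi^\natural_{\pi_\lambda,\tau^*_{\lambda'}}(v,A\xi)=\varepsilon(\lambda,\lambda')\,\Xi^\natural_{\pi_\lambda,\tau_{\lambda'}}(v,\xi),\tag{6.1}$$
with $\varepsilon$ entire and nowhere zero. At our point the exponents of $(\pi_\lambda,\tau^*_{\lambda'})$ satisfy (C). It remains to check that $A$ is holomorphic there.

If $E=\mathbb C$, then $A$ is a product of rank-one operators with negative exponents, and Lemma 2 applies. In the split case $A$ is a product of normalized operators that interchange two blocks. Each depends on one variable and maps into a standard module of a general linear group. So each is holomorphic, by (Q5) and $(*)$.

Thus $\Xi^\natural$ is entire, which completes the proof of Theorem A. ∎

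For $E=\mathbb C$, the same argument shows that
$$\Xi^\natural_\mu=\Psi\Big/\prod_jL(\tfrac12,\pi\times\mu_j)$$
is entire on $\pi\times I(\mu)$ for *all* $\mu$, including those for which $\tau_\mu$ is reducible. By (5.6) and (Q3),
$$\Xi^\natural_{w\mu}(v,A_w\xi)=\varepsilon_w^\natural(\mu)\,\Xi^\natural_\mu(v,\xi),\tag{6.2}$$
with $\varepsilon^\natural_w$ entire and nowhere zero.

## 7. Proof of Theorem B

Let $P=(\mathrm{GL}_n(E)\times E^1)U_P$ be the stabilizer in $G$ of the span of $e_1,\dots,e_n$. On $\mathrm{GL}_n(E)$ we have $\delta_P(a)=|\det a|^{n+1}$.

**Lemma 6.** *Let $\Sigma,\tau$ be standard modules of $\mathrm{GL}_n(E)$ and $\mathrm{GL}_r(E)$. Suppose $\pi$ is a quotient of $\mathrm{Ind}_{P^-}^G(\Sigma\otimes\eta)$. Then every integral (2.2) is a finite sum of integrals $\Psi(v,\xi_s)$ with entire sections $\xi_s$.*

*Proof.* Take $\mathrm{Re}\,s$ large. Let $v'\in\tau$ have Whittaker function $W^\tau$. We first show that, for every $v\in\pi$,
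$$J(v,v')=\int_{V_q\backslash\mathrm{GL}_q(E)}W_v(a)W^\tau(a)|\det a|^{s-|n-r|/2-(n+1)/2}\,da$$
is such a finite sum. We use the Dixmier–Malliavin theorem [DM]: for any closed subgroup, every smooth vector is a finite sum of convolutions $\beta*v_1$, with $\beta$ a test function on that subgroup.

**Case $r\le n$.** Take $\xi_s$ supported in $Q_rU_r^-$, with $\xi_s(u)=\beta(u)v'$ on $U_r^-$. Then
$$\Psi(v,\xi_s)=\int_{V_r\backslash\mathrm{GL}_r(E)}\int_{X_r}W_{\beta*v}(ax)W^\tau(a)|\det a|^{s-1/2+r/2-n}\,dx\,da.$$
Taking finite sums, we may replace $\beta*v$ by any vector.

Next we remove the rows of $X_r$ one at a time. Let $\beta$ be a test function on row $i$. Then
$$\int_{X^{(i-1)}}W_{\beta*v}(ax)\,dx=\int_{X^{(i)}}\beta(x_{i1},\dots,x_{ir})W_v(ax)\,dx.$$
By (3.1) and Fourier inversion, the right side equals $\int_{X^{(i)}}W_{v_1}(ax)\,dx$ for a vector $v_1$ independent of $a$. Apply Dixmier–Malliavin for $i=n,\dots,r+1$. This yields $J(v,v')$.

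**Case $r>n$.** Put $S=E^1U_P^-$, and let $Y_r$ be trivial if $r=n+1$. The stabilizer in $Y_r\rtimes G$ of the base point of $Q_r\backslash H_r$ is $(Y_r\cap V_r)\rtimes\mathrm{GL}_n(E)U_P$. Hence $(x,g)\mapsto Q_rxg$ embeds $X_r\times S$ as an open subset of the orbit. Since
$$\dim_FX_r+\dim_FS=\big(r^2-(n+1)^2\big)+(n+1)^2=r^2,$$
the image is open in $Q_r\backslash H_r$.

Take $\xi_s$ supported there, with $\xi_s(xg)=\beta_1(x)\beta(g)v'$. Choose $\beta_1$ to have integral $1$ against the character in (1.1). Integrate over the open cell $\mathrm{GL}_n(E)U_PS$ of $G$. Moving $a\in\mathrm{GL}_n(E)$ past $X_r$ preserves that character and contributes $|\det a|^{-(r-n-1)}$. The total exponent of $|\det a|$ is
$$\Big(s-\frac12+\frac r2\Big)-(n+1)-(r-n-1)=s-\frac{r-n}2-\frac{n+1}2.$$
Thus $\Psi(v,\xi_s)=J(\beta*v,v')$. Dixmier–Malliavin for $S$ finishes this case.

**From $J$ to (2.2).** For $n=0$ there is nothing more to prove. Otherwise, let $v$ be the image of a section supported in $P^-U_P$ and equal to $\beta(u)v''$ on $U_P$, where $\beta$ is a Schwartz function and $v''\in\Sigma$. The Jacquet integral gives
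$$W_v(a)=|\det a|^{(n+1)/2}\,W^\Sigma_{v''}(a)\,\Phi(\text{last row of }a)\qquad(a\in\mathrm{GL}_n(E)).$$
Here $\Phi$ is a Fourier transform of the pushforward of $\beta$ to $U_P/U_n\cong E^n$. So $\Phi$ is an arbitrary Schwartz function.

If $r=n$, we obtain (2.2) directly. If $r<n$, the last row is constant, and we again obtain (2.2). If $r>n$, apply Dixmier–Malliavin to $v'$ and the unipotent group of column $n+1$ in $V_r$. On $\mathrm{GL}_n(E)$, this writes $W^\tau(a)$ as a finite sum of products $W_i^\tau(a)\Phi_i(\text{last row of }a)$. So we obtain (2.2) in this case too. ∎

Every irreducible generic $\pi$ is a quotient of $\mathrm{Ind}_{P^-}^G(\Sigma\otimes\eta)$ for some *irreducible generic* $\Sigma$. Indeed, start with a principal series of $\mathrm{GL}_n(E)$ that has this property, pass to a suitable composition factor, and use (Q1). In particular, Lemma 6 and (Q5) show that $\Psi\not\equiv0$.

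**Proposition 7.** *Assume that $E=\mathbb C$ or that $\pi$ is unitary. Let $\tau$ be a standard module whose blocks all have real part $\ge0$. Then $\Psi/L(s,\pi\times\tau)$ is a nonzero form at $s=1/2$.*

*Proof.* By (Q1), $\pi$ is induced from a representation $\sigma\otimes\pi_0$ of a lower parabolic subgroup with Levi factor $\mathrm{GL}_k(E)\times\mathrm U_{2(n-k)+1}$. Here $\pi_0$ is tempered and generic, and $\sigma$ is a standard module whose blocks have negative real parts. In the split case this uses unitarity, which makes the exponents of $\pi$ symmetric about $0$.

As just observed, $\pi_0$ is a quotient of a representation induced from $\Sigma_0\otimes\eta$ on a lower parabolic subgroup, with $\Sigma_0$ an irreducible generic representation of $\mathrm{GL}_{n-k}(E)$. The blocks of $\Sigma_0$ can be placed in any order. Casselman's criterion for temperedness [W, Chapter 5], applied to $\pi_0$, says that the first block has real part $\ge0$; in the split case this applies in each factor. Hence all blocks of $\Sigma_0$ have real part $\ge0$.

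It follows that $\Sigma=\sigma\times\Sigma_0$, induced from the lower parabolic subgroup, is a standard module. Moreover $\pi$ is a quotient of $\mathrm{Ind}_{P^-}^G(\Sigma\otimes\eta)$. We have
$$L(s,\pi\times\tau)=L(s,\sigma\times\tau)\,L(s,\pi_0\times\tau)\,L(s,\sigma^*\times\tau),$$
$$L(s,\Sigma\times\tau)=L(s,\sigma\times\tau)\,L(s,\Sigma_0\times\tau).$$
Every factor on the right other than $L(s,\sigma\times\tau)$ is finite and nonzero at $s=1/2$, because all its exponents are nonnegative. So the two $L$-factors on the left have the same order at $s=1/2$. The proposition follows from Lemma 6 and (Q5). ∎

*Proof of Theorem B.* **Tempered $\tau$.** Theorem A(1), applied to $\tau$ and $\tau^*$, together with (6.1), shows that $\Psi/L$ is entire on good sections.

Let $s_0\in\mathbb C$. If $\mathrm{Re}\,s_0\ge1/2$, apply Proposition 7 to $\tau|\det|^{s_0-1/2}$. This gives an entire section on which $\Psi/L$ is nonzero at $s_0$. If $\mathrm{Re}\,s_0<1/2$, apply it to $\tau^*|\det|^{1/2-s_0}$. By (6.1), a section $A(\tau^*,1-s)\xi'_{1-s}$ then has the required property.

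**Arbitrary generic $\tau$, with $E=\mathbb C$.** Here $\tau=\tau_\mu$ is an irreducible principal series.

We first check that each $A_w:I(w^{-1}\mu_s)\to I(\mu_s)$ is a well-defined meromorphic function of $s$. The only issue is the rank-one factors whose parameter does not depend on $s$. Up to a twist, each of these maps into a principal series $\mu_i\times\mu_j$ or $\mu_i^*\times\mu_j^*$ of $\mathrm{GL}_2(\mathbb C)$. These are irreducible because $\tau$ is. So these factors are holomorphic by $(*)$.

For an entire section $\xi'_s$ of $I(w^{-1}\mu_s)$, equation (6.2) gives
$$\frac{\Psi(v,A_w\xi'_s)}{L(s,\pi\times\tau)}=\varepsilon_w^\natural(w^{-1}\mu_s)\;\Xi^\natural_{w^{-1}\mu_s}(v,\xi'_s),$$
which is entire.

Given $s_0$, choose $w$ so that $\mu'=w^{-1}\mu_{s_0}$ satisfies $0\le\mathrm{Re}\,\mu_1'\le\dots\le\mathrm{Re}\,\mu_r'$. Then $\tau_{\mu'}$ is a standard module as in Proposition 7. So the right side is nonzero at $s_0$ for suitable $v$ and $\xi'_s$. ∎

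## References

[BAS] A. Ben-Artzi, D. Soudry, *L-functions for $U_m\times R_{E/F}GL_n$ $(n\le[m/2])$*, Contemp. Math. 488 (2009).

[BP] R. Beuzart-Plessis, *Archimedean theory and ε-factors for the Asai Rankin–Selberg integrals*, in Relative Trace Formulas, Springer, 2021; arXiv:1812.00053.

[C] Y. Cheng, *On the Rankin–Selberg L-factors for $\mathrm{SO}_5\times\mathrm{GL}_2$*, arXiv:2112.04311.

[Ch] C. Chen, *Multiplicity formula for induced representations: Bessel and Fourier–Jacobi models over Archimedean local fields*, arXiv:2308.02912.

[CW] Y. Cheng, C.-J. Wang, *On gamma factors of generic representations of $\mathrm U_{2n+1}\times\mathrm{Res}_{E/F}\mathrm{GL}_r$*, arXiv:2311.15323; Pacific J. Math. 337 (2025), 25–85.

[DM] J. Dixmier, P. Malliavin, *Factorisations de fonctions et de vecteurs indéfiniment différentiables*, Bull. Sci. Math. 102 (1978).

[H] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, North-Holland.

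[J1] H. Jacquet, *Fonctions de Whittaker associées aux groupes de Chevalley*, Bull. Soc. Math. France 95 (1967).

[J2] H. Jacquet, *Archimedean Rankin–Selberg integrals*, Contemp. Math. 489 (2009).

[JSZ] D. Jiang, B. Sun, C.-B. Zhu, *Uniqueness of Bessel models: the archimedean case*, Geom. Funct. Anal. 20 (2010).

[K1] E. Kaplan, *On the local theory of Rankin–Selberg convolutions for $\mathrm{SO}_{2l}\times\mathrm{GL}_n$*, arXiv:1506.05773.

[K2] E. Kaplan, *Complementary results on the Rankin–Selberg gamma factors of classical groups*, J. Number Theory 146 (2015), 390–447.

[KO] H. Koseki, T. Oda, *Whittaker functions for the large discrete series representations of SU(2,1) and related zeta integrals*, Publ. RIMS 31 (1995).

[M] K. Morimoto, *On gamma factors of Rankin–Selberg integrals for $\mathrm U_{2\ell}\times\mathrm{Res}_{E/F}\mathrm{GL}_n$*, arXiv:2306.07026.

[MS] K. Morimoto, D. Soudry, *On L-functions for $\mathrm U_{2n+1}\times\mathrm{Res}_{E/F}\mathrm{GL}_m$ $(m>n)$*, J. Number Theory 216 (2020).

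[PSR] I. Piatetski-Shapiro, S. Rallis, *ε factor of representations of classical groups*, Proc. Nat. Acad. Sci. USA 83 (1986).

[Sh1] F. Shahidi, *On certain L-functions*, Amer. J. Math. 103 (1981).

[Sh2] F. Shahidi, *Local coefficients as Artin factors for real groups*, Duke Math. J. 52 (1985).

[Sh3] F. Shahidi, *A proof of Langlands' conjecture on Plancherel measures; complementary series for p-adic groups*, Ann. of Math. 132 (1990).

[So] D. Soudry, *Rankin–Selberg convolutions: Archimedean theory for $\mathrm{SO}_{2l+1}\times\mathrm{GL}_n$*, Ann. Sci. École Norm. Sup. 28 (1995).

[SZ] B. Sun, C.-B. Zhu, *Multiplicity one theorems: the Archimedean case*, Ann. of Math. 175 (2012).

[V] D. Vogan, *Gelfand–Kirillov dimension for Harish-Chandra modules*, Invent. Math. 48 (1978).

[W] N. Wallach, *Real Reductive Groups I, II*, Academic Press, 1988, 1992.
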